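\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\numberwithin{equation}{section}

\title[Self-adjointness of two-body Dirac operators]
{Essential self-adjointness of two-body Dirac operators with Coulomb, Gaunt, and Breit interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Hamiltonian of two Dirac particles in a locally bounded external field is essentially self-adjoint. For the Coulomb, Coulomb--Gaunt, and Coulomb--Breit interactions with coupling $\gamma$, this happens exactly when $|\gamma|\leq\sqrt3$, $|\gamma|\leq\sqrt7/2$, and $|\gamma|\leq1$, respectively. This covers helium-like ions with a nucleus of finite size. In the Coulomb case we also describe the domain of the relative Hamiltonian and show that a distinguished extension exists up to the optimal value $|\gamma|=2$, excluded. The proofs isolate and remove the infinite-dimensional kernel of the relative kinetic energy. For point nuclei and for more particles we reduce the problem to triple collisions, which remain open.
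\end{abstract}

\maketitle

\section{Introduction}

In 1929 Gaunt and Breit proposed Hamiltonians for two relativistic electrons, made of two Dirac operators and an instantaneous interaction \cite{Gaunt,Breit}. These operators are still the starting point of relativistic computations in atomic physics and chemistry. Their self-adjointness is much less understood than that of their one-body counterparts, and Derezi\'nski included the Coulomb case in a list of open problems \cite{Derezinski}. The aim of this article is to decide the question, for every value of the coupling constant, when the external field is locally bounded.

\subsection{Two-body Dirac operators and the kernel of the relative motion}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and let
$$\alpha_j:=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta:=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.$$
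On $\C^{16}=\C^4\otimes\C^4$ we put $\alpha^{(1)}:=\alpha\otimes I_4$ and $\alpha^{(2)}:=I_4\otimes\alpha$, and likewise for $\beta$. For the positions $x_1,x_2\in\R^3$ of the particles we write
$$x:=\tfrac12(x_1+x_2),\qquad y:=x_1-x_2,\qquad r:=|y|,\qquad \omega:=y/r.$$
The Coulomb, Coulomb--Gaunt, and Coulomb--Breit interactions are
$$V_C:=\frac1r,\qquad
V_G:=\frac{1-\alpha^{(1)}\cdot\alpha^{(2)}}{r},\qquad
V_B:=\frac1r-\frac{\alpha^{(1)}\cdot\alpha^{(2)}+(\alpha^{(1)}\cdot\omega)(\alpha^{(2)}\cdot\omega)}{2r}.$$
Let $V$ be one of them, let $\gamma\in\R$, and let $W\in L^\infty_{\rm loc}(\R^6)^{16\times16}$ be Hermitian. We consider the symmetric operator in $L^2(\R^6)^{16}$ given by
\begin{equation}\label{def:H}
\begin{split}
\Dom(\HH_\gamma)&:=C_c^\infty(\R^6)^{16},\\
\HH_\gamma&:=-i\alpha^{(1)}\cdot\nabla_{x_1}-i\alpha^{(2)}\cdot\nabla_{x_2}+\gamma V+W.
\end{split}
\end{equation}
The term $W$ contains the masses $m_1\beta^{(1)}+m_2\beta^{(2)}$ and the external electric and magnetic potentials. No growth condition is imposed on it. For two electrons, $\gamma\approx1/137$.

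In the variables $(x,y)$ we have
$\HH_\gamma=h_\gamma-\frac i2(\alpha^{(1)}+\alpha^{(2)})\cdot\nabla_x+W$,
where the relative Hamiltonian $h_\gamma$ is the operator in $L^2(\R^3)^{16}$ defined by
\begin{equation}\label{def:h}
\Dom(h_\gamma):=C_c^\infty(\R^3)^{16},\qquad
h_\gamma:=-i(\alpha^{(1)}-\alpha^{(2)})\cdot\nabla_y+\gamma V.
\end{equation}
For $\eta\in\R^3\setminus\{0\}$, the matrices $\alpha^{(1)}\cdot\eta$ and $\alpha^{(2)}\cdot\eta$ commute and have eigenvalues $\pm|\eta|$. Their difference has eigenvalues $\pm2|\eta|$ and $0$, the last one with multiplicity eight. Hence $h_0$ is not elliptic, and $\ker\overline{h_0}$ has infinite dimension. This kernel contains functions $\Psi$ with $\Psi/r\notin L^2$; see Lemma \ref{l:blocks}. Therefore $\gamma/r$ is not relatively bounded with respect to $h_0$ for any $\gamma\neq0$, and the Kato--Rellich theorem does not apply.

An argument for essential self-adjointness in the Coulomb case was proposed by Okaji, Kalf, and Yamada \cite{OKY}, but Deckert and Oelker \cite{DO} report a gap in it. To our knowledge, the best available result is the one in \cite{DO}. For bounded external fields and Coulomb coupling below $2/\pi$, it constructs a self-adjoint extension distinguished by a finite potential energy condition. It does not decide whether other extensions exist. We know of no corresponding result for $V_G$ or $V_B$.

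\subsection{Main results}
Set
$$\gamma_*(V_C):=\sqrt3,\qquad \gamma_*(V_G):=\sqrt7/2,\qquad \gamma_*(V_B):=1.$$

\begin{theorem}\label{thm:esa}
Let $V\in\{V_C,V_G,V_B\}$, and let $\HH_\gamma$ be the operator defined in \eqref{def:H}. Then $\HH_\gamma$ is essentially self-adjoint if and only if $|\gamma|\leq\gamma_*(V)$.
\end{theorem}

In particular, the three Hamiltonians of a helium-like ion are essentially self-adjoint at the physical coupling, for any nuclear charge, if the nucleus has a bounded and integrable charge density. The thresholds do not change when one imposes the Pauli principle; see Remark \ref{rk:Pauli}.

The next result shows that the kernel is the only place where regularity is lost. Let $P$ be the orthogonal projection of $L^2(\R^3)^{16}$ onto $(\ker\overline{h_0})^\perp$.

\begin{theorem}\label{thm:domain}
Let $V=V_C$ and $0<|\gamma|<\sqrt3$. Then
$$\Dom(\overline{h_\gamma})=\big\{\Psi\in L^2(\R^3)^{16}:\ \Psi/r\in L^2(\R^3)^{16},\ P\Psi\in H^1(\R^3)^{16}\big\}.$$
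Moreover, there exists $C>0$ depending only on $\gamma$ such that
$\|\Psi/r\|+\|\nabla P\Psi\|\leq C\|\overline{h_\gamma}\Psi\|$ for all $\Psi\in\Dom(\overline{h_\gamma})$.
\end{theorem}

The kernel is also the only reason why weak coupling is a singular limit.

\begin{corollary}\label{cor:weak}
Let $V=V_C$, $0<|\gamma|<\sqrt3$, and $\lambda\in\C\setminus\R$. Set
$R_\gamma:=(\overline{h_0}-\lambda)^{-1}-(\overline{h_\gamma}-\lambda)^{-1}$.
Then $\|R_\gamma\|\geq1/|\lambda|$, whereas $\|PR_\gamma\|\leq C|\gamma|$ for some $C>0$ depending only on $\lambda$.
\end{corollary}

Above the threshold, one may ask for an extension selected by the interaction energy. Let $\widehat\psi(\xi,y)$ be the Fourier transform of $\psi\in L^2(\R^6)^{16}$ with respect to $x$, so that $\xi$ is the total momentum. We say that $\psi$ has \emph{finite interaction energy} if
$$\int_{|\xi|\leq M}\int_{\R^3}\frac{|\widehat\psi(\xi,y)|^2}{|y|}\,dy\,d\xi<+\infty\quad\text{for all $M>0$.}$$

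\begin{theorem}\label{thm:dist}
Let $V=V_C$, let $W$ be bounded, and let $|\gamma|>\sqrt3$. Then $\HH_\gamma$ has a self-adjoint extension whose domain consists of functions of finite interaction energy if and only if $|\gamma|<2$. In that case, such an extension is unique.
\end{theorem}

Our approach has a parallel in the work of Duran and Mas \cite{DM} on the zigzag limit of generalized MIT bag models. Their limiting operator also has an eigenspace of infinite dimension. They write the relevant error as a boundary pairing, and they control it by showing that a derivative is recovered once that eigenspace is removed \cite[Lemma 3.1 and Theorem 1.4]{DM}. Corollary \ref{cor:weak} is the direct analogue of their theorem.

Here the pairing lives on the collision set $\{r=0\}$. In each nonradial channel the kernel appears as one equation without derivatives, and we use this equation to eliminate one unknown. What remains is either an elliptic system of two equations, or directly a Hardy-type bound. A splitting along the kernel is already used in \cite{DO}, through a Frobenius--Schur factorization. The difference is that we carry out the elimination exactly, so that no smallness of $\gamma$ is needed.

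The separation of the relative motion into radial equations is classical in physics and goes back to \cite{Kemmer,FermiYang}. The exponents of the radial solutions at $r=0$ are also familiar from the literature on the Breit equation, and we claim no novelty for them. The use of cutoffs to allow unbounded $W$ follows Chernoff \cite{Chernoff}.

Theorem \ref{thm:esa} is proved in Section \ref{s:esa}, Theorem \ref{thm:domain} and Corollary \ref{cor:weak} in Section \ref{s:domain}, and Theorem \ref{thm:dist} in Section \ref{s:dist}.

\subsection{Point nuclei and more particles}
Let $N\geq2$, let $a_1,\ldots,a_K\in\R^3$ be distinct, and let $0\leq\nu_k\leq\sqrt3/2$. With $W$ locally bounded and Hermitian, define on $C_c^\infty(\R^{3N})^{4^N}$ the operator
$$\HH^N:=\sum_{j=1}^N\Big(-i\alpha^{(j)}\cdot\nabla_{x_j}-\sum_{k=1}^K\frac{\nu_k}{|x_j-a_k|}\Big)+\gamma\sum_{j<l}V^{(jl)}+W,$$
where $V^{(jl)}$ is the interaction $V$ between the particles $j$ and $l$. Let $\Sigma$ be the set of \emph{triple collisions}, that is, of configurations in which three particles coincide or two particles sit on the same nucleus.

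\begin{theorem}\label{thm:N}
Let $|\gamma|\leq\gamma_*(V)$. If $\psi\in\Dom((\HH^N)^*)$ vanishes in a neighborhood of $\Sigma$, then $\psi\in\Dom(\overline{\HH^N})$.
\end{theorem}

The proof is given in Section \ref{s:N}. Thus, only triple collisions could prevent $\HH^N$ from being essentially self-adjoint. We do not prove that they are harmless. In particular, the question in \cite{Derezinski} for helium with a \emph{point} nucleus is reduced here to the single point $x_1=x_2=a_1$ of $\R^6$, but it is not solved.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of the $L^2$ space at hand, the former being linear in its first entry. The \emph{boundary form} of a symmetric operator $T$ is
$$(\psi,\tilde\psi)\mapsto\langle T^*\psi,\tilde\psi\rangle-\langle\psi,T^*\tilde\psi\rangle
\quad\text{for $\psi,\tilde\psi\in\Dom(T^*)$.}$$
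It vanishes identically if and only if $T$ is essentially self-adjoint. A restriction of $T^*$ is self-adjoint if and only if its domain equals its own annihilator for this form. We denote the boundary forms of $\HH_\gamma$ and $h_\gamma$ by $\mathfrak B$ and $\mathfrak b$.

If $\varphi$ is a test function and $\chi\in C_c^\infty(\R^3)$ equals $1$ near the origin, then the gradient of $\chi(y/\epsilon)\varphi$ and the function $\chi(y/\epsilon)\varphi/r$ have norm $O(\epsilon^{1/2})$. Hence the closures of $\HH_\gamma$ and $h_\gamma$ do not change if we only use test functions supported in $\{y\neq0\}$. Consequently, the domain of each adjoint consists of those $L^2$ functions whose image, computed as a distribution on $\{y\neq0\}$, belongs to $L^2$.

Finally, we set $L^2_\pm:=L^2(\R,e^{\pm t}dt)$, for scalar or vector valued functions. The product of a function in $L^2_+$ and a function in $L^2_-$ is integrable on $\R$.

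\section{Essential self-adjointness}\label{s:esa}

In this section we prove Theorem \ref{thm:esa}. It will be deduced from the following statement on the relative Hamiltonian.

\begin{proposition}\label{p:rel}
If $|\gamma|\leq\gamma_*(V)$, then $\mathfrak b$ vanishes identically. If $|\gamma|>\gamma_*(V)$, then there exist compactly supported $\Psi,\tilde\Psi\in\Dom(h_\gamma^*)$ such that $\mathfrak b(\Psi,\tilde\Psi)\neq0$.
\end{proposition}

To pass from $h_\gamma$ to $\HH_\gamma$ we use the total momentum. Set $B(\xi):=\frac12(\alpha^{(1)}+\alpha^{(2)})\cdot\xi$.

\begin{lemma}\label{l:fiber}
Assume that $W=0$, and let $\psi\in L^2(\R^6)^{16}$. Then $\psi\in\Dom(\HH_\gamma^*)$ if and only if $\widehat\psi(\xi,\cdot)\in\Dom(h_\gamma^*)$ for a.e. $\xi$ and $(h_\gamma^*+B(\xi))\widehat\psi$ belongs to $L^2(\R^6)^{16}$. In that case, this last function is the Fourier transform of $\HH_\gamma^*\psi$. Moreover,
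\begin{equation}\label{eq:fiber}
\mathfrak B(\psi,\tilde\psi)=\int_{\R^3}\mathfrak b\big(\widehat\psi(\xi,\cdot),\widehat{\tilde\psi}(\xi,\cdot)\big)\,d\xi
\quad\text{for all $\psi,\tilde\psi\in\Dom(\HH_\gamma^*)$.}
\end{equation}
\end{lemma}

\begin{proof}
The conditions are sufficient by Plancherel's theorem, because $\widehat\varphi(\xi,\cdot)\in\Dom(h_\gamma)$ for all $\varphi\in\Dom(\HH_\gamma)$. Conversely, let $\psi\in\Dom(\HH_\gamma^*)$ and $g:=\HH_\gamma^*\psi$. Fix $\Psi\in\Dom(h_\gamma)$. Testing against $\eta(x)\Psi(y)$ for all $\eta\in C_c^\infty(\R^3)$ gives
$$\big\langle\widehat\psi(\xi,\cdot),(h_\gamma+B(\xi))\Psi\big\rangle=\langle\widehat g(\xi,\cdot),\Psi\rangle\quad\text{for a.e. $\xi$.}$$
Letting $\Psi$ run over a countable set which is dense for the graph norm, we obtain the stated conditions. Formula \eqref{eq:fiber} follows because $B(\xi)$ is a Hermitian matrix.
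\end{proof}

Taking Proposition \ref{p:rel} for granted, we can already prove the first theorem.

\begin{proof}[Proof of Theorem \ref{thm:esa}]
Since $W$ is locally bounded and Hermitian, for compactly supported functions neither the membership in $\Dom(\HH_\gamma^*)$ nor the value of $\mathfrak B$ depends on $W$.

Assume that $|\gamma|\leq\gamma_*(V)$. By \eqref{eq:fiber} and Proposition \ref{p:rel}, $\mathfrak B$ vanishes on compactly supported functions. Take $\chi\in C_c^\infty(\R^6)$ equal to $1$ near the origin, and set $\chi_n:=\chi(\cdot/n)$. The commutator $[\HH_\gamma,\chi_n]$ is the multiplication by a matrix of norm $O(1/n)$. Thus $\chi_n\psi\to\psi$ in the graph norm for every $\psi\in\Dom(\HH_\gamma^*)$, and $\mathfrak B$ vanishes identically.

Assume now that $|\gamma|>\gamma_*(V)$. Take $\Psi,\tilde\Psi$ as in Proposition \ref{p:rel}, and $\eta\in C_c^\infty(\R^3)$ with $\|\eta\|=1$. By Lemma \ref{l:fiber}, the functions $\eta(x)\Psi(y)$ and $\eta(x)\tilde\Psi(y)$ belong to $\Dom(\HH_\gamma^*)$, and $\mathfrak B$ takes on them the value $\mathfrak b(\Psi,\tilde\Psi)\neq0$.
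\end{proof}

The rest of the section contains the proof of Proposition \ref{p:rel}. We first put $h_\gamma$ in a form in which the kernel is visible. Consider pairs $(f,F)$, with $f:\R^3\to\C$ and $F:\R^3\to\C^3$. Write $F_\parallel:=(F\cdot\omega)\omega$ and $F_\perp:=F-F_\parallel$. For $\kappa\in\R$, set
\begin{align*}
\mathsf A_\kappa(f,F)&:=(\dive F,-\nabla f)+\frac\kappa r\,(p_0f,\ p_\parallel F_\parallel+p_\perp F_\perp),\\
\mathsf C_\kappa(f,F)&:=(0,\curl F)+\frac\kappa r\,(p_0f,\ p_\parallel F_\parallel+p_\perp F_\perp),
\end{align*}
where the numbers $(p_0,p_\parallel,p_\perp)$ are given by the following table.
$$\begin{array}{c|ccc}
 & V_C & V_G & V_B\\ \hline
\mathsf A_\kappa & (1,1,1) & (4,0,0) & (3,1,0)\\
\mathsf C_\kappa & (1,1,1) & (-2,2,2) & (-1,1,2)
\end{array}$$

\begin{lemma}\label{l:blocks}
Let $\kappa:=\gamma/2$. A constant unitary matrix transforms $h_\gamma$ into
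$$2\big(\mathsf A_\kappa\oplus(-\mathsf A_{-\kappa})\oplus\mathsf C_\kappa\oplus(-\mathsf C_{-\kappa})\big).$$
\end{lemma}

\begin{proof}
The triple $\alpha$ is unitarily equivalent to $\sigma\oplus(-\sigma)$. Hence $\C^{16}$ splits into four copies of $\C^2\otimes\C^2$, labeled by $\epsilon_1,\epsilon_2\in\{\pm1\}$, on which $\alpha^{(j)}=\epsilon_j\sigma^{(j)}$. We identify $\C^2\otimes\C^2$ with $\C^{2\times2}$ by $s\otimes\tilde s\mapsto s\,\tilde s^{\,\intercal}\sigma_2$. Since $\sigma_k^\intercal\sigma_2=-\sigma_2\sigma_k$, we get
$$\sigma_k^{(1)}X=\sigma_kX\quad\text{and}\quad\sigma_k^{(2)}X=-X\sigma_k\quad\text{for $X\in\C^{2\times2}$.}$$
Write $X=f+i\sigma\cdot F$, so that $\operatorname{tr}(X^*X)=2(|f|^2+|F|^2)$. The relations among the Pauli matrices yield
\begin{align*}
-i\sum_k(\sigma_k\,\partial_kX+\partial_kX\,\sigma_k)&=2(\dive F-i\sigma\cdot\nabla f),\\
-i\sum_k(\sigma_k\,\partial_kX-\partial_kX\,\sigma_k)&=2i\,\sigma\cdot\curl F.
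\end{align*}
Thus $h_0$ acts as $2\epsilon_1\mathsf A_0$ if $\epsilon_1=\epsilon_2$, and as $2\epsilon_1\mathsf C_0$ if $\epsilon_1=-\epsilon_2$.

On the components $(f,F_\parallel,F_\perp)$, the matrix $\sigma^{(1)}\cdot\sigma^{(2)}$ acts as $(-3,1,1)$, and the matrix $(\sigma^{(1)}\cdot\omega)(\sigma^{(2)}\cdot\omega)$ acts as $(-1,-1,1)$. Multiplying by $\epsilon_1\epsilon_2$ and inserting the result in the definition of $V$ gives the table.
\end{proof}

The kernel of $\overline{h_0}$ is therefore made of the divergence-free fields in the $\mathsf A$ blocks, and of the curl-free fields and all the scalar components in the $\mathsf C$ blocks. Our criteria will depend only on $\kappa^2$, so it is enough to study $\mathsf A_\kappa$ and $\mathsf C_\kappa$.

We now separate variables. Let $Y$ run over an orthonormal basis of spherical harmonics. If $Y$ has degree $\ell$, set $q:=\sqrt{\ell(\ell+1)}$ and, for $\ell\geq1$, $E:=q^{-1}\nabla_{S^2}Y$. The fields $Y\omega$, $E$, and $\omega\times E$ form an orthonormal basis of $L^2(S^2)^3$. A \emph{channel} is the subspace of one block formed by the pairs
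$$f=r^{-1}\phi\,Y,\qquad F=r^{-1}(a\,Y\omega+b\,E+c\,\omega\times E),$$
where $Y$ is fixed and $\Phi:=(\phi,a,b,c)$ is a function of $t:=\log r$. The components $b$ and $c$ are absent if $\ell=0$. Denoting $d/dt$ by a dot, we have
\begin{align*}
r^2\,\nabla f&=(\dot\phi-\phi)\,Y\omega+q\phi\,E,\\
r^2\dive F&=(\dot a+a-qb)\,Y,\\
r^2\curl F&=-qc\,Y\omega-\dot c\,E+(\dot b-qa)\,\omega\times E.
\end{align*}
Testing against functions in one channel shows that $h_\gamma^*$ commutes with the projections onto the channels. By Parseval's identity, $\mathfrak b$ is the sum of the contributions of all the channels.

Let $\Psi=(f,F)$ belong to one channel, and write the coefficients of its image $g$ under $\mathsf A_\kappa$ or $\mathsf C_\kappa$ as $r^{-2}G(t)$. Then
\begin{equation}\label{eq:norms}
\|\Psi\|=\|\Phi\|_{L^2_+},\quad \|\Psi/r\|=\|\Phi\|_{L^2_-},\quad
\|r^{-1/2}\Psi\|=\|\Phi\|_{L^2(\R)},\quad \|g\|=\|G\|_{L^2_-}.
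\end{equation}
Hence $\Psi$ lies in the domain of the adjoint if and only if $\Phi\in L^2_+$ and $G\in L^2_-$. To treat both blocks at once, we set
\begin{align*}
(u,v,z)&:=(\phi,a,b),& d&:=1,& (k_1,k_2,k_3)&:=\kappa\,(p_\parallel,p_0,p_\perp)&&\text{for $\mathsf A_\kappa$,}\\
(u,v,z)&:=(c,b,a),& d&:=0,& (k_1,k_2,k_3)&:=\kappa\,(p_\perp,p_\perp,p_\parallel)&&\text{for $\mathsf C_\kappa$.}
\end{align*}
After relabeling the components of $G$, the equations become
\begin{equation}\label{eq:system}
-\dot u+du+k_1v=G_1,\qquad \dot v+dv-qz+k_2u=G_2,\qquad -qu+k_3z=G_3.
\end{equation}
On the fourth component of $\Phi$ the operator is a multiplication. If $\ell=0$, then in the $\mathsf A$ blocks only the first two equations are present, and in the $\mathsf C$ blocks the whole operator is a multiplication, which does not contribute to $\mathfrak b$. We call \emph{radial} the two channels with $\ell=0$ in the $\mathsf A$ blocks.

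By \eqref{eq:system}, the function $U:=(u,v)^\intercal$ is locally absolutely continuous. Given two elements of the same channel, set
$$w(U,\tilde U):=v\,\overline{\tilde u}-u\,\overline{\tilde v}.$$
The terms without derivatives in \eqref{eq:system} form a real symmetric matrix. Therefore, the integrand of the boundary form in the variable $t$ is $\frac{d}{dt}w(U,\tilde U)$, and $w(U,\tilde U)$ has limits at $\pm\infty$. The one at $+\infty$ is zero because $U,\tilde U\in L^2_+$. We conclude that, up to the factor $\pm2$ from Lemma \ref{l:blocks}, the contribution of the channel to $\mathfrak b$ is
\begin{equation}\label{eq:pairing}
-\lim_{t\to-\infty}w(U(t),\tilde U(t)).
\end{equation}

The last equation in \eqref{eq:system} has no derivatives. It is the trace left by the kernel, and we use it to remove $z$. We call a channel \emph{degenerate} if $\ell\geq1$ and $k_3=0$, and \emph{regular} if it is radial or if $\ell\geq1$ and $k_3\neq0$. In a regular channel, \eqref{eq:system} gives
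\begin{equation}\label{eq:reduced}
\dot U=\mathsf NU+\Gamma,\qquad
\mathsf N:=\begin{pmatrix}d&k_1\\ q^2/k_3-k_2&-d\end{pmatrix},\qquad
\Gamma:=\begin{pmatrix}-G_1\\ G_2+qG_3/k_3\end{pmatrix}\in L^2_-,
\end{equation}
where the terms containing $q$ are omitted if $\ell=0$. The matrix $\mathsf N$ is real and traceless, and $\mathsf N^2=\mu^2I_2$ with
\begin{equation}\label{eq:mu}
\mu^2:=d^2+k_1(q^2/k_3-k_2).
\end{equation}
We take $\mu\geq0$ whenever $\mu^2\geq0$.

\begin{lemma}\label{l:channel}
The limit \eqref{eq:pairing} vanishes for all pairs of elements of a degenerate channel, and of a regular channel with $\mu^2\geq1/4$. In a regular channel with $\mu^2<1/4$, it is nonzero for some pair with compact support in $\R^3$.
\end{lemma}

\begin{proof}
To prove that the limit vanishes, it suffices to show that $w(U,\tilde U)$ is integrable. In a degenerate channel we have $u=-G_3/q\in L^2_-$, and likewise $\tilde u\in L^2_-$. Since $v,\tilde v\in L^2_+$, we are done in this case.

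Consider a regular channel with $\mu\geq1/2$. Let $U_\pm$ and $\Gamma_\pm$ be the coordinates of $U$ and $\Gamma$ in a real basis of eigenvectors of $\mathsf N$ with eigenvalues $\pm\mu$. By \eqref{eq:reduced},
$$U_-(t)=\int_{-\infty}^te^{-\mu(t-s)}\Gamma_-(s)\,ds+c_0e^{-\mu t}$$
for some $c_0\in\C$. After multiplication by $e^{-t/2}$, the integral is the convolution of $e^{-t/2}\Gamma_-\in L^2(\R)$ with an integrable function, so it belongs to $L^2_-$. On $(-\infty,0)$, both this integral and $U_-$ are square integrable against $e^tdt$, while $e^{-\mu t}$ is not. Hence $c_0=0$ and $U_-\in L^2_-$. The same holds for $\tilde U_-$. Since $w(U,\tilde U)$ is a constant multiple of $U_+\overline{\tilde U_-}-U_-\overline{\tilde U_+}$, it is integrable.

Assume finally that $\mu^2<1/4$. Let $\theta$ be smooth, equal to $1$ near $-\infty$, and equal to $0$ near $+\infty$. For $X\in\C^2$, set
\begin{equation}\label{eq:test}
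U(t):=\theta(t)\,e^{t\mathsf N}X.
\end{equation}
Take $z:=qu/k_3$ if $\ell\geq1$, and let the fourth component be zero. The eigenvalues of $\mathsf N$ have real part in $(-1/2,1/2)$, so $\Phi\in L^2_+$. Moreover, $G$ is smooth with compact support. Thus \eqref{eq:test} defines a compactly supported element of $\Dom(h_\gamma^*)$. Since $e^{t\mathsf N}$ is real with determinant $1$, the limit \eqref{eq:pairing} for two such elements is $-w(X,\tilde X)$, which is not identically zero.
\end{proof}

It only remains to compute the exponents.

\begin{proof}[Proof of Proposition \ref{p:rel}]
If $\gamma=0$, all the channels with $\ell\geq1$ are degenerate and $\mu=1$ in the radial ones. If $\gamma\neq0$, formula \eqref{eq:mu} with $\kappa=\gamma/2$ gives the following values of $\mu^2$.
$$\begin{array}{c|ccc}
 & \mathsf A,\ \ell=0 & \mathsf A,\ \ell\geq1 & \mathsf C,\ \ell\geq1\\ \hline
V_C & 1-\gamma^2/4 & 1+q^2-\gamma^2/4 & q^2-\gamma^2/4\\
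V_G & 1 & \text{degenerate} & q^2-\gamma^2\\
V_B & 1-3\gamma^2/4 & \text{degenerate} & 2q^2-\gamma^2
\end{array}$$
Recall that $q^2\geq2$ for $\ell\geq1$, with equality for $\ell=1$. All the numerical entries of a row are at least $1/4$ if and only if $\gamma^2\leq3$ for $V_C$, $\gamma^2\leq7/4$ for $V_G$, and $\gamma^2\leq1$ for $V_B$. The result follows from Lemma \ref{l:channel}.
\end{proof}

\begin{remark}\label{rk:Pauli}
Assume that $W$ commutes with the operator $\mathcal S$ which exchanges the two particles. Then Theorem \ref{thm:esa} also holds in the subspace $\{\mathcal S\psi=-\psi\}$. Sufficiency is clear. For necessity, note that $\mathcal S$ acts in the $\mathsf A$ blocks by $(f(y),F(y))\mapsto(-f(-y),F(-y))$. Hence the radial channels, which give the threshold for $V_C$ and $V_B$, are antisymmetric. For $V_G$ the threshold comes from a $\mathsf C$ block, and $\mathcal S$ maps it onto the other one. Replacing the two test functions $\psi,\tilde\psi$ by $\psi-\mathcal S\psi$ and $\tilde\psi-\mathcal S\tilde\psi$ then doubles the value of $\mathfrak B$.
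\end{remark}

\section{The domain of the relative Hamiltonian}\label{s:domain}

From here to the end of Section \ref{s:dist} we take $V=V_C$ and $\gamma\neq0$. Thus $k_1=k_2=k_3=\kappa$, and there are no degenerate channels. Theorem \ref{thm:domain} rests on the following Hardy-type estimate, which fails for $\gamma=0$.

\begin{lemma}\label{l:Hardy}
Let $0<|\gamma|<2$ and $\Psi\in\Dom(h_\gamma^*)$. If $|\gamma|\geq\sqrt3$, assume in addition that $\Psi$ has no component in the radial channels. Then $\|\Psi/r\|\leq C\|h_\gamma^*\Psi\|$ for some $C>0$ depending only on $\gamma$.
\end{lemma}

\begin{proof}
We first solve \eqref{eq:reduced} in any regular channel with $\mu^2\neq1/4$. Set $\zeta:=\frac12+i\tau$ for $\tau\in\R$, and denote by $\Gamma^\sharp(\tau)$ the Fourier transform of $e^{-t/2}\Gamma(t)$, and likewise for other functions. Since $\zeta$ is never an eigenvalue of $\mathsf N$, the formula
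\begin{equation}\label{eq:Mellin}
U_1^\sharp:=(\zeta-\mathsf N)^{-1}\Gamma^\sharp=\frac{\zeta+\mathsf N}{\zeta^2-\mu^2}\,\Gamma^\sharp
\end{equation}
defines a solution $U_1\in L^2_-$ of \eqref{eq:reduced}. Therefore,
\begin{equation}\label{eq:decomp}
U(t)=U_1(t)+e^{t\mathsf N}X\quad\text{for a unique $X\in\C^2$.}
\end{equation}
Both $U$ and $U_1$ belong to $L^2(\R,e^{-|t|}dt)$. If $\mu>1/2$, this forces $X=0$.

In the regular channels allowed by the statement, the table of exponents shows that $\mu\geq\mu_0$ for some $\mu_0>1/2$, and that $\mu$ is comparable to $1+q$. Here and below, the constants depend only on $\gamma$. Hence $U=U_1$, and
$$|\zeta^2-\mu^2|=|\zeta-\mu|\,|\zeta+\mu|\geq C^{-1}\Theta^2,\quad\text{where }\Theta:=1+q+|\tau|.$$
In components, \eqref{eq:Mellin} reads
$$u^\sharp=\frac{(\zeta+d)\Gamma_1^\sharp+\kappa\,\Gamma_2^\sharp}{\zeta^2-\mu^2},\qquad
v^\sharp=\frac{(q^2/\kappa-\kappa)\Gamma_1^\sharp+(\zeta-d)\Gamma_2^\sharp}{\zeta^2-\mu^2}.$$
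Since $|\Gamma_1^\sharp|\leq|G^\sharp|$ and $|\Gamma_2^\sharp|\leq C\Theta|G^\sharp|$, we obtain
$$\Theta\,|u^\sharp|+|v^\sharp|\leq C|G^\sharp|.$$
Thus $u$ gains a full derivative, and this is what we need to bound $z=(G_3+qu)/\kappa$ uniformly in $\ell$. Every other component of $\Phi$, including those of the channels with $\ell=0$ in the $\mathsf C$ blocks, equals a component of $G$ divided by $\kappa$. By Plancherel's theorem, $\|\Phi\|_{L^2_-}\leq C\|G\|_{L^2_-}$ in each channel. We conclude by summing over the channels and using \eqref{eq:norms}.
\end{proof}

With this estimate, the domain is easily identified.

\begin{proof}[Proof of Theorem \ref{thm:domain}]
The operator $\overline{h_0}=h_0^*$ is a Fourier multiplier whose symbol at $\eta$ has eigenvalues $0$ and $\pm2|\eta|$. Hence
\begin{equation}\label{eq:elliptic}
\Dom(\overline{h_0})=\{\Psi\in L^2:\ P\Psi\in H^1\}\quad\text{and}\quad\|\overline{h_0}\Psi\|=2\|\nabla P\Psi\|.
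\end{equation}
By Proposition \ref{p:rel}, we also have $\overline{h_\gamma}=h_\gamma^*$. If $\Psi$ and $\Psi/r$ belong to $L^2$, the description of the adjoints in terms of distributions shows that $\Psi\in\Dom(h_\gamma^*)$ if and only if $\Psi\in\Dom(h_0^*)$. In that case $h_\gamma^*\Psi=h_0^*\Psi+\gamma\Psi/r$. The theorem now follows from Lemma \ref{l:Hardy} and \eqref{eq:elliptic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
On the scalar component of a $\mathsf C$ block, $\overline{h_0}$ vanishes and $\overline{h_\gamma}$ is the multiplication by $\gamma/r$. There, $R_\gamma$ is the multiplication by $-\lambda^{-1}-(\gamma/r-\lambda)^{-1}$. Letting $r\downarrow0$, we get $\|R_\gamma\|\geq1/|\lambda|$.

For the upper bound we argue as in \cite[Section 3]{DM}. Given $g,\tilde g\in L^2(\R^3)^{16}$, set
$$\Psi:=(\overline{h_\gamma}-\lambda)^{-1}g,\qquad \tilde\Psi:=(\overline{h_0}-\overline\lambda)^{-1}P\tilde g.$$
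Since $P$ commutes with $\overline{h_0}$, we have $\tilde\Psi=P\tilde\Psi$. By \eqref{eq:elliptic} and Hardy's inequality, $\tilde\Psi\in H^1$ and
$$\|\tilde\Psi/r\|\leq2\|\nabla\tilde\Psi\|=\|\overline{h_0}\tilde\Psi\|\leq\Big(1+\frac{|\lambda|}{|\operatorname{Im}\lambda|}\Big)\|\tilde g\|.$$
In particular, $\tilde\Psi\in\Dom(\overline{h_\gamma})$. Therefore,
$$\langle PR_\gamma g,\tilde g\rangle
=\langle(\overline{h_\gamma}-\lambda)\Psi,\tilde\Psi\rangle-\langle\Psi,(\overline{h_0}-\overline\lambda)\tilde\Psi\rangle
=\gamma\,\langle\Psi,\tilde\Psi/r\rangle.$$
As $\|\Psi\|\leq\|g\|/|\operatorname{Im}\lambda|$, the bound on $PR_\gamma$ follows.
\end{proof}

\section{The distinguished extension above the threshold}\label{s:dist}

In this section $|\gamma|>\sqrt3$, so that $\mu^2=1-\gamma^2/4<1/4$ in the two radial channels. To each $\Psi\in\Dom(h_\gamma^*)$ and each radial channel, \eqref{eq:decomp} associates a vector $X\in\C^2$. By \eqref{eq:test}, these two vectors can be prescribed arbitrarily.

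Since $U_1,\tilde U_1\in L^2_-$, the function $w(U,\tilde U)-w(X,\tilde X)$ is integrable on $(-\infty,0)$. Hence the limit \eqref{eq:pairing} in a radial channel equals $-w(X,\tilde X)$. Moreover, by \eqref{eq:norms}, the component of $\Psi$ in that channel is square integrable against $dy/r$ if and only if
\begin{equation}\label{eq:finite}
\int_{-\infty}^0|e^{t\mathsf N}X|^2\,dt<+\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Since $W$ is bounded, we may assume that $W=0$. Set
$$\mathcal E:=\{\Psi\in\Dom(h_\gamma^*):\ r^{-1/2}\Psi\in L^2\}.$$

Assume first that $|\gamma|<2$, so that $0<\mu<1/2$ in the radial channels. The other channels do not contribute to $\mathfrak b$ by Lemma \ref{l:channel}, and they impose no condition in $\mathcal E$ by Lemma \ref{l:Hardy}. Condition \eqref{eq:finite} means that $X\in\ker(\mathsf N-\mu)$. This line is spanned by a real vector, so it is its own annihilator for $w$. It follows that the restriction $h$ of $h_\gamma^*$ to $\mathcal E$ is self-adjoint. By the closed graph theorem,
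\begin{equation}\label{eq:closed}
\|r^{-1/2}\Psi\|\leq C(\|\Psi\|+\|h\Psi\|)\quad\text{for all $\Psi\in\mathcal E$.}
\end{equation}
The direct integral of the operators $h+B(\xi)$ defines, after inverting the Fourier transform in $x$, a self-adjoint extension $\HH$ of $\HH_\gamma$. Since $B(\xi)$ is bounded for $|\xi|\leq M$, \eqref{eq:closed} shows that all the functions in $\Dom(\HH)$ have finite interaction energy.

Let $\HH'$ be another self-adjoint extension with this property, and let $\psi\in\Dom(\HH')$. By Lemma \ref{l:fiber}, $\widehat\psi(\xi,\cdot)\in\mathcal E$ for a.e. $\xi$, and thus $\psi\in\Dom(\HH)$. Hence $\HH'\subset\HH$, and both operators coincide.

Assume now that $|\gamma|\geq2$, so that $\mu^2\leq0$ in the radial channels. Then $e^{t\mathsf N}X$ is a periodic or an affine function of $t$, and \eqref{eq:finite} forces $X=0$. Let $\Psi_0$ be given by \eqref{eq:test} in a radial channel, with $X\neq0$. Then $\Psi_0\notin\mathcal E$ and $\mathfrak b(\Psi_0,\Psi)=0$ for all $\Psi\in\mathcal E$. Take a nonzero $\eta\in C_c^\infty(\R^3)$, and set $\psi_0:=\eta(x)\Psi_0(y)\in\Dom(\HH_\gamma^*)$.

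If $\HH'$ were an extension as in the statement, \eqref{eq:fiber} would give $\mathfrak B(\psi_0,\psi)=0$ for all $\psi\in\Dom(\HH')$. By self-adjointness, $\psi_0\in\Dom(\HH')$. This is a contradiction, because $\psi_0$ does not have finite interaction energy.
\end{proof}

\section{Localization away from triple collisions}\label{s:N}

We will use two known facts. First, for $0\leq\nu\leq\sqrt3/2$ the operator $-i\alpha\cdot\nabla-\nu/|x|$ is essentially self-adjoint on $C_c^\infty(\R^3\setminus\{0\})^4$, and hence on $C_c^\infty(\R^3)^4$. This classical result is recalled, with a bounded mass term, in \cite[Section 2.2]{ELS}. Second, a finite sum of essentially self-adjoint operators acting on different factors of a tensor product is essentially self-adjoint on the algebraic tensor product of their domains \cite[Theorem VIII.33 and its corollary]{ReedSimon}.

\begin{proof}[Proof of Theorem \ref{thm:N}]
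The commutator of $\HH^N$ with a smooth function with bounded gradient is bounded. Using the cutoffs $\chi_n$ as in the proof of Theorem \ref{thm:esa}, we may assume that $\psi$ has compact support disjoint from $\Sigma$. By a finite partition of unity, we may further assume that $\psi$ is supported in a ball $\mathcal B$ centered at a point $Z\notin\Sigma$, where $\mathcal B$ is so small that every term of $\HH^N$ which is not singular at $Z$ is bounded on the concentric ball $2\mathcal B$.

Let $T$ be the sum of the kinetic terms of $\HH^N$ and of the potential terms which are singular at $Z$, defined on $C_c^\infty(\R^{3N})^{4^N}$. Each of these potential terms involves either two particles which coincide at $Z$, or one particle which sits on a nucleus. Since $Z\notin\Sigma$, no particle appears in two of them. Hence $T$ is a sum of one-body and two-body operators acting on different tensor factors. By Theorem \ref{thm:esa} and the two facts above, $T$ is essentially self-adjoint.

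Take $\chi\in C_c^\infty(2\mathcal B)$ equal to $1$ in a neighborhood of $\overline{\mathcal B}$. For every test function $\varphi$ we have $\langle\psi,T\varphi\rangle=\langle\psi,T(\chi\varphi)\rangle$, and $\HH^N-T$ is bounded on $2\mathcal B$. Thus $\psi\in\Dom(T^*)=\Dom(\overline T)$, and there are test functions $\varphi_n$ which converge to $\psi$ in the graph norm of $T$. The functions $\chi\varphi_n$ also converge to $\psi$ in that norm. Since they are supported in $2\mathcal B$, they converge in the graph norm of $\HH^N$ as well. Therefore $\psi\in\Dom(\overline{\HH^N})$.
\end{proof}

\end{document}
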